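# On minors preserving two connectivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Whittle conjectured that if two pairs of sets in a matroid have connectivities $k$ and $\ell$, and more than $2k\ell-k-\ell$ elements lie outside these sets, then one of those elements can be deleted or contracted without lowering either connectivity. We prove this conjecture. The bound is best possible, and the previous bound was exponential. We obtain the same bound for vertex-minors, and we show that any $h$ linkages of size $k$ in a graph can be retained in a topological minor with $O(h^2k^2)$ vertices. We then deduce the conjecture of Chekuri and Chuzhoy that every graph of treewidth $k$ has a subcubic topological minor with $O(k^2)$ vertices and treewidth $\Omega(k/\operatorname{polylog}k)$. The key step is to give the irremovable elements distinct coordinates, read off from two crossing sequences of nested separations.

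## §1. Introduction

### 1.1. Minors preserving connectivities

When we make a graph or matroid smaller by passing to a minor, we usually want some of its connectivity to remain. For a single connection this can always be arranged. Let $M$ be a matroid with ground set $E$, rank function $r$ and connectivity function $\lambda(X)=r(X)+r(E\setminus X)-r(E)$. The *connectivity* $\kappa_M(Q,R)$ of two disjoint sets $Q,R\subseteq E$ is the least value of $\lambda(X)$ with $Q\subseteq X\subseteq E\setminus R$. By Tutte's linking theorem [14], every element outside $Q\cup R$ can be deleted or contracted so that $\kappa_M(Q,R)$ does not change.

Two connections can get in each other's way: one may forbid deleting an element while the other forbids contracting it. In a grid that is to stay fully connected both from left to right and from top to bottom, this happens at every inner edge. Is the grid the worst case? Chen and Whittle conjectured that it is. Throughout, we write
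$$N(k,\ell):=2k\ell-k-\ell .$$

**Problem 1.1** [5]. *Let $(Q,R)$ and $(S,T)$ be pairs of disjoint sets in a matroid $M$, with connectivities $k,\ell\ge1$. Suppose that more than $N(k,\ell)$ elements lie outside $Q\cup R\cup S\cup T$. Is there such an element $e$ for which one of $M\backslash e$ and $M/e$ preserves both connectivities?*

That some bound in terms of $k$ and $\ell$ suffices had been conjectured by Geelen. Huynh and van Zwam [7] proved this for a class that includes all representable matroids, and Chen and Whittle proved it in general.

**Theorem 1.2** [5]. *The element $e$ in Problem 1.1 exists if at least $(2\ell+1)2^{2k+1}$ elements lie outside $Q\cup R\cup S\cup T$.*

Lee and Oum [9] proved an analogue for vertex-minors, with the bound $(2\ell+1)2^{2k}$. We know of no better bound in either setting.

A similar question arises when one looks for small witnesses of large treewidth. Chekuri and Chuzhoy [3] showed that every graph of treewidth $k$ has a subcubic topological minor with $O(k^4)$ vertices and treewidth $\Omega(k/\operatorname{polylog}k)$. Their size bound comes from a theorem about preserving two linkages. They conjectured that the exponent can be halved.

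**Problem 1.3** [3]. *Does every graph of treewidth at least $k$ have a topological minor of maximum degree at most $3$ with $O(k^2)$ vertices and treewidth $\Omega(k/\operatorname{polylog}k)$?*

### 1.2. Our contributions to Problems 1.1 and 1.3

We answer both problems in the affirmative. The first answer extends to any number of pairs.

**Theorem 1.** *Let $(Q_1,R_1),\dots,(Q_h,R_h)$ be pairs of disjoint sets in a matroid $M$, with connectivities $k_1,\dots,k_h\ge1$. For all but at most $\sum_{i<j}N(k_i,k_j)$ of the elements $e$ outside these sets, one of $M\backslash e$ and $M/e$ preserves all $h$ connectivities.*

For $h=2$ this is the conjecture of Chen and Whittle, and their grid example shows that it is sharp (Example 5.1). The same number governs vertex-minors, where connectivity is measured by cut-rank and a vertex can be removed in three ways.

**Theorem 2.** *Let $(Q,R)$ and $(S,T)$ be pairs of disjoint vertex sets in a graph, with cut-rank connectivities $k,\ell\ge1$. For all but at most $N(k,\ell)$ of the vertices $v$ outside these sets, at least two of the three vertex-minor reductions at $v$ preserve both connectivities.*

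We now turn to disjoint paths. A pair $(S,T)$ of vertex sets of size $k$ is *routable* if there are $k$ disjoint $S$–$T$ paths. Chekuri and Chuzhoy [3, Question 1] asked how small a topological minor can be if it has to keep $h$ given pairs routable.

**Theorem 3.** *Let $(S_1,T_1),\dots,(S_h,T_h)$ be routable pairs in a graph $G$, with $1\le|S_i|=|T_i|\le k$. Then $G$ has a topological minor with at most $2h^2k^2+6hk$ vertices which contains all the $S_i$ and $T_i$ and in which every $(S_i,T_i)$ is routable.*

Disjoint grids show that $\lfloor h/2\rfloor k^2$ vertices may be needed. So the dependence on $k$ is optimal. In the range $h=\operatorname{polylog}k$, which is singled out in [3], the bound is optimal up to a polylogarithmic factor.

**Theorem 4.** *There are constants $c$ and $k_0$ such that, for all $k\ge k_0$, every graph of treewidth at least $k$ has a topological minor of maximum degree at most $3$ with at most $k^2$ vertices and treewidth at least $k/\log^c k$.*

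The exponent $2$ cannot be lowered, since every $n$-vertex minor of a grid has treewidth $O(\sqrt n)$.

We remark that a quadratic bound for two pairs in a *graph* is not new. Xu and Han [15] obtained one by a path-searching argument, in the language of hubs in networks, and they showed that some bound exists for more pairs. Their theorem could take the place of ours in the proof of Theorem 4, a consequence that does not appear to have been noticed. That proof otherwise follows the construction in [3].

### 1.3. A counting method for irremovable elements

All four results come from one statement about connectivity functions.

**Theorem 5.** *Let $\lambda$ be a typed connectivity function. Two pairs of connectivities $k,\ell\ge1$ have at most $N(k,\ell)$ conflicts.*

The formal definitions are in §2.2, but their meaning is simple. Removing an element $e$ can lower the connectivity of a pair only if some minimum separation of the pair passes through $e$. The *type* of such a separation records which way of removing $e$ would lower its order. An element is a *conflict* of two pairs if minimum separations of both pass through it, with different types.

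### 1.4. Proof sketch of Theorem 5

Our proof resembles the method of Albrechtsen, von Bergen, Jacobs, Knappe and Wollan [1]. They show that every $k$-tangle of a graph survives in a topological minor whose size is bounded in $k$. To find an edge that can be deleted, they construct a *rainbow*: a long sequence of nested separations of equal order, with no separation of smaller order between them. This last property lets them move any separation that crosses the rainbow along it without increasing its order, and so to control what the deletion can change. We use their term *rainbow*, but none of their theorems.

In our setting, the conflicts line up along a rainbow for each of the two pairs. We let each rainbow control the separations of the other. At a conflict $e$, the two rainbows cut the ground set into four corners, and we take the orders of two adjacent corners as the coordinates of $e$. If two conflicts occur in the same order on both rainbows, then their first coordinates differ. If they occur in opposite orders, then their second coordinates differ. Finally, submodularity confines the coordinates to a tilted rectangle with exactly $N(k,\ell)$ integer points.

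Nested minimum separations through irremovable elements also appear in [5, 7, 9]. Distinguishing objects by one label for each relative direction is the idea of Seidenberg's proof [13] of the Erdős–Szekeres theorem. Chekuri and Chuzhoy [3] use it too, with four labels in all, which is the source of their $k^4$. What is new here is that two corner orders suffice, and that their range is exactly the conjectured one.

### 1.5. How this paper is organised

§2 contains the definitions. In §3 we construct the rainbow of a pair, and in §4 we cross two rainbows to prove Theorem 5. Theorems 1 to 4 are derived in §5.

## §2. Preliminaries

We follow [6] for graphs and [11] for matroids. All graphs and ground sets are finite. We write $[n]=\{1,\dots,n\}$, and $X+e$ for $X\cup\{e\}$.

### 2.1. Connectivity functions

A *connectivity function* on a set $E$ is a map $\lambda\colon 2^E\to\mathbb Z$ with $\lambda(\emptyset)=0$ that is *symmetric* and *submodular*:
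$$\lambda(X)=\lambda(E\setminus X),\qquad \lambda(X\cap Y)+\lambda(X\cup Y)\le\lambda(X)+\lambda(Y).$$
We call $\lambda(X)$ the *order* of $X$. Orders are non-negative, and hence $\lambda(X\cup Y)\le\lambda(X)+\lambda(Y)$.

A *pair* $\pi=(Q,R)$ consists of two disjoint subsets of $E$. A set $X$ *separates* $\pi$ if $Q\subseteq X\subseteq E\setminus R$. The least order of such a set is the *connectivity* $\kappa(\pi)$, and the separating sets of that order are *$\pi$-minimum*. Their complements are the minimum sets of the reversed pair $(R,Q)$.

**Lemma 2.1.** *Unions and intersections of $\pi$-minimum sets are $\pi$-minimum.*

*Proof.* If $X$ and $Y$ are $\pi$-minimum, then $X\cap Y$ and $X\cup Y$ separate $\pi$. So each has order at least $\kappa(\pi)$, while their orders sum to at most $2\kappa(\pi)$. ∎

### 2.2. Separations at an element

A *separation at* $e\in E$ is a pair $(A,A')$ of disjoint, possibly empty, sets with union $E\setminus\{e\}$. Note that $\lambda(A')=\lambda(A+e)$. The separation is *level* if $\lambda(A)=\lambda(A')$. It is *tight for* $\pi$ if both $A$ and $A+e$ are $\pi$-minimum. Tight separations are level.

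The *corners* of two separations $(A,A')$ and $(B,B')$ at $e$ are the sets $A\cap B$, $A\cap B'$, $A'\cap B$ and $A'\cap B'$.

We say that $\lambda$ is *typed* if every level separation at every element has been given a *type*, the same for $(A,A')$ as for $(A',A)$, so that the following holds.

> **(T)** If $(A,A')$ and $(B,B')$ are level separations at $e$ of different types, then $\lambda((A\cap B)+e)>\lambda(A\cap B)$.

Since types do not depend on the order of the sides, (T) applies to all four corners.

A pair $\pi$ *marks $e$ with type $\theta$* if some separation at $e$ of type $\theta$ is tight for $\pi$. An element is a *conflict* of $\pi$ and $\pi'$ if $\pi$ marks it with some type and $\pi'$ marks it with a different type.

The next lemma explains why marked elements matter.

**Lemma 2.2.** *Let $\pi=(Q,R)$ be a pair, and let $e\notin Q\cup R$. Let $\lambda^*$ be a connectivity function on $E\setminus\{e\}$ with $\lambda(A)-1\le\lambda^*(A)\le\lambda(A)$ for all $A\subseteq E\setminus\{e\}$, and let $\kappa^*$ be its connectivity. Then $\kappa^*(\pi)\le\kappa(\pi)$. If the inequality is strict, then some separation $(A,A')$ at $e$ is tight for $\pi$ and satisfies $\lambda^*(A)<\lambda(A)$.*

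*Proof.* For a separation $(A,A')$ at $e$ we have $\lambda^*(A)=\lambda^*(A')$. So each of $\lambda(A)$ and $\lambda(A+e)$ equals $\lambda^*(A)$ or $\lambda^*(A)+1$. This gives $\kappa^*(\pi)\le\kappa(\pi)$. If $A$ separates $\pi$ and $\lambda^*(A)<\kappa(\pi)$, it also shows that $A$ and $A+e$ have order at most $\kappa(\pi)$, and hence are $\pi$-minimum. ∎

### 2.3. Topological minors

To *suppress* a vertex $v$ with exactly two neighbours $u,w$ in a simple graph $G$ is to pass to $G-v+uw$. Suppressing vertices in a subgraph of $G$ yields a topological minor of $G$.

Let $W\subseteq V(G)$. To *clean $G$ outside $W$*, we delete vertices of degree at most $1$ and suppress vertices of degree $2$, never touching a vertex of $W$, for as long as possible. No step increases a degree. So every vertex that remains outside $W$ had degree at least $3$ in $G$. Cleaning keeps routable pairs of subsets of $W$ routable, and it does not change the treewidth if this is at least $3$.

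## §3. The rainbow of a pair

In this section we fix a typed connectivity function $\lambda$ and a pair $\pi$. We first show that $\pi$ is never in conflict with itself. For matroids, this is the inductive step of Tutte's linking theorem.

**Lemma 3.1.** *All separations at an element $e$ that are tight for $\pi$ have the same type.*

*Proof.* Let $(A,A')$ and $(B,B')$ be two of them. By Lemma 2.1, both $A\cap B$ and $(A+e)\cap(B+e)=(A\cap B)+e$ are $\pi$-minimum. These sets therefore have the same order, and (T) shows that the types agree. ∎

Next we arrange the marked elements along a nested sequence of minimum sets.

**Lemma 3.2.** *There are a linear order $<_\pi$ on the elements marked by $\pi$ and, for each such element $e$, a separation $(A_e,A'_e)$ at $e$ that is tight for $\pi$, such that*
$$A_e+e\subseteq A_f\quad\text{and}\quad A'_f+f\subseteq A'_e\qquad\text{whenever } e<_\pi f.$$

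*Proof.* Let $C_0\subsetneq\dots\subsetneq C_m$ be a maximal chain of $\pi$-minimum sets. By Lemma 2.1 and maximality, every $\pi$-minimum set contains $C_0$ and is contained in $C_m$.

Let $e$ be marked, and let $(A,A')$ be a tight separation at $e$. As $C_0\subseteq A$ and $A+e\subseteq C_m$, there is a unique $i$ with $e\in C_i\setminus C_{i-1}$. The sets
$$D:=(A\cap C_i)\cup C_{i-1}\qquad\text{and}\qquad D+e=((A+e)\cap C_i)\cup C_{i-1}$$
are distinct, are $\pi$-minimum by Lemma 2.1, and lie between $C_{i-1}$ and $C_i$. By maximality, $D=C_{i-1}$ and $D+e=C_i$.

Set $A_e:=C_{i-1}$ and $A'_e:=E\setminus C_i$, and order the marked elements by their indices $i$. The first inclusion follows, and the second is its complement. ∎

We call such a family of separations a *rainbow* of $\pi$. Cutting a set back along a rainbow never increases its order:

**Lemma 3.3.** *Let $C\subseteq D$ be $\pi$-minimum sets. Then $\lambda(Z\cap C)\le\lambda(Z)$ for every $Z\subseteq D$.*

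*Proof.* The set $Z\cup C$ lies between $C$ and $D$, so it separates $\pi$. Hence $\lambda(Z\cup C)\ge\lambda(C)$, and the claim follows from submodularity. ∎

## §4. Proof of Theorem 5

We work in the following setting.

**Setting 4.1.** Let $\lambda$ be a typed connectivity function, and let $\pi$ and $\pi'$ be pairs of connectivities $k,\ell\ge1$. Fix a rainbow $(A_e,A'_e)$ of $\pi$ and a rainbow $(B_e,B'_e)$ of $\pi'$. For every conflict $e$ of $\pi$ and $\pi'$, put
$$a(e):=\lambda(A_e\cap B_e),\quad b(e):=\lambda(A_e\cap B'_e),\quad c(e):=\lambda(A'_e\cap B_e),\quad d(e):=\lambda(A'_e\cap B'_e).$$

By Lemma 3.1, the two separations at a conflict $e$ have different types. So by (T), adding $e$ to any of their four corners increases its order.

### 4.1. Distinct conflicts have distinct coordinates

**Lemma 4.2.** *Assume Setting 4.1, and let $e<_\pi f$ be conflicts.*

(i) *If $e<_{\pi'}f$, then $a(e)<a(f)$.*

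(ii) *If $f<_{\pi'}e$, then $b(e)<b(f)$.*

*In particular, the map $e\mapsto(a(e),b(e))$ is injective.*

*Proof.* For (i), we apply Lemma 3.3 twice: first to the $\pi$-minimum sets $A_e+e\subseteq A_f$, and then to the $\pi'$-minimum sets $B_e+e\subseteq B_f$. Together with (T), this gives
$$\lambda(A_f\cap B_f)\ \ge\ \lambda\big((A_e+e)\cap B_f\big)\ \ge\ \lambda\big((A_e+e)\cap(B_e+e)\big)\ >\ \lambda(A_e\cap B_e).$$

In (ii) we have $B'_e+e\subseteq B'_f$, and these two sets are minimum for the reverse of $\pi'$. The same three steps yield
$$\lambda(A_f\cap B'_f)\ \ge\ \lambda\big((A_e+e)\cap B'_f\big)\ \ge\ \lambda\big((A_e+e)\cap(B'_e+e)\big)\ >\ \lambda(A_e\cap B'_e).\qquad∎$$

### 4.2. The range of the coordinates

**Lemma 4.3.** *Assume Setting 4.1. Every conflict $e$ satisfies*
$$k\le a(e)+b(e)\le k+2\ell-2\qquad\text{and}\qquad |a(e)-b(e)|\le k-1 .$$

*Proof.* We omit $e$ from the notation. Each of $A,A',B,B'$ is the union of two corners, so
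$$a+b\ge k,\qquad c+d\ge k,\qquad a+c\ge\ell,\qquad b+d\ge\ell.\tag{1}$$
The complement of $A\cup B$ is $(A'\cap B')+e$, which has order at least $d+1$ by (T). Submodularity for $A$ and $B$ thus gives the first of the following inequalities. The second follows in the same way from $A$ and $B'$.
$$a+d\le k+\ell-1,\qquad b+c\le k+\ell-1.\tag{2}$$
Combining (1) and (2), we obtain
$$\begin{aligned}
a+b&=(a+d)+(b+c)-(c+d)\le k+2\ell-2,\\
a-b&=(a+d)-(b+d)\le k-1,\\
b-a&=(b+c)-(a+c)\le k-1.\qquad∎
\end{aligned}$$

For matroids, (2) is an instance of the Bixby–Coullard inequality (see [11]).

*Proof of Theorem 5.* Assume Setting 4.1, and assign to each conflict $e$ the integers
$$x(e):=a(e)+b(e)-k\qquad\text{and}\qquad y(e):=a(e)-b(e)+k-1 .$$
By Lemma 4.2, distinct conflicts receive distinct points $(x,y)$. By Lemma 4.3, we have $0\le x\le2\ell-2$ and $0\le y\le 2k-2$. Moreover, $x(e)+y(e)=2a(e)-1$ is odd.

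This range contains $\ell(k-1)$ points with $x$ even and $y$ odd, and $(\ell-1)k$ points with $x$ odd and $y$ even. These numbers sum to $N(k,\ell)$. ∎

We will apply Theorem 5 in the following form.

**Corollary 4.4.** *Let $\pi_1,\dots,\pi_h$ be pairs of connectivities $k_1,\dots,k_h\ge1$ for a typed connectivity function. At most $\sum_{i<j}N(k_i,k_j)$ elements are marked by these pairs with more than one type.*

*Proof.* By Lemma 3.1, two different types at the same element come from two different pairs. So every such element is a conflict of some $\pi_i$ and $\pi_j$ with $i<j$. ∎

## §5. Applications of the counting method

In each of the first three applications we define types, check (T), and show that an irremovable element is marked with two types. The fourth application builds on the third.

### 5.1. Application I: matroids

*Proof of Theorem 1.* For $e\in E$ and $X\subseteq E\setminus\{e\}$, put $\varepsilon(X):=r(X+e)-r(X)$. This function takes values in $\{0,1\}$ and does not increase as $X$ grows. For a separation $(A,A')$ at $e$, the rank formulas for deletion and contraction give
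$$\begin{aligned}
\lambda(A+e)&=\lambda(A)+\varepsilon(A)-\varepsilon(A'),&&(3)\\
\lambda_{M\backslash e}(A)&=\lambda(A)-\varepsilon(A')+\varepsilon(E\setminus\{e\}),&&(4)\\
\lambda_{M/e}(A)&=\lambda(A)+\varepsilon(A)-\varepsilon(\emptyset).&&(5)
\end{aligned}$$
By (3), the separation is level if and only if $\varepsilon(A)=\varepsilon(A')$. We take this common value as its type.

To check (T), suppose without loss of generality that $(A,A')$ has type $1$ and $(B,B')$ has type $0$. Let $X:=A\cap B$ and $X':=E\setminus(X+e)$. Then $\varepsilon(X)=1$ as $X\subseteq A$, and $\varepsilon(X')=0$ as $X'\supseteq B'$. So $\lambda(X+e)=\lambda(X)+1$ by (3).

Now let $e$ lie outside all the given pairs. By (4) and (5), Lemma 2.2 applies to both $M\backslash e$ and $M/e$. If deleting $e$ changes the connectivity of some pair, then that pair has a tight separation at $e$ whose order drops, and by (4) it has type $1$. Likewise, if contracting $e$ changes the connectivity of some pair, then by (5) that pair marks $e$ with type $0$.

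So if neither minor preserves all the connectivities, then $e$ is marked with both types. Corollary 4.4 completes the proof. ∎

For completeness, we verify that the bound for two pairs is attained.

**Example 5.1** [5]. Let $M$ be the cycle matroid of the grid with rows $0,\dots,k$ and columns $0,\dots,\ell$. Let $Q$ and $R$ be the edge sets of its first and last column, and $S$ and $T$ those of its first and last row. There are $N(k,\ell)$ other edges, and none of them can be deleted or contracted without lowering one of the two connectivities.

*Proof.* We have $\kappa_M(Q,R)\le|Q|=k$. Contracting all horizontal edges and deleting all vertical edges outside $Q\cup R$ leaves two parallel copies of a path of length $k$. Hence $\kappa_M(Q,R)=k$, and similarly $\kappa_M(S,T)=\ell$.

Recall that if the edges of a graph are split into two connected subgraphs with $t\ge1$ common vertices, then this partition has order $t-1$ in the cycle matroid. By symmetry, it suffices to consider an edge $e$ in a row $i$ with $0<i<k$, between columns $j$ and $j+1$.

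After deleting $e$, the edges within columns $j+1,\dots,\ell$ share $k$ vertices with the remaining edges. So the connectivity of $(Q,R)$ drops. After contracting $e$, the edges within rows $0,\dots,i$ share $\ell$ vertices with the remaining edges. So the connectivity of $(S,T)$ drops. ∎

### 5.2. Application II: vertex-minors

Let $G=(V,E)$ be a simple graph with adjacency matrix $M$ over $\mathbb F_2$. Its *cut-rank* $\rho(X):=\operatorname{rk}M[X,V\setminus X]$ is a connectivity function on $V$. The three *reductions* at a vertex $v$ are $G-v$, $(G*v)-v$ and $(G\wedge uv)-v$. Here $*$ is local complementation, $\wedge$ is pivoting, and $u$ is any neighbour of $v$. If $v$ is isolated, all three are understood to be $G-v$.

For a separation $(A,A')$ at $v$, write $P:=M[A,A']$, $x:=M[A,\{v\}]$ and $y:=M[\{v\},A']$. For $\delta\in\mathbb F_2$, let
$$P_\delta:=\begin{pmatrix}\delta&y\\x&P\end{pmatrix}.$$
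The cut-rank of $A$ in $G-v$ is $\operatorname{rk}P$. We use the following formulas for the other two reductions.

**Lemma 5.2** (Oum [10]). *If $u$ is a neighbour of $v$, then the cut-rank of $A$ is $\operatorname{rk}P_1-1$ in $(G*v)-v$, and it is $\operatorname{rk}P_0-1$ in $(G\wedge uv)-v$.*

Since $\rho(A)=\operatorname{rk}(x\ \ P)$, each reduction lowers the cut-rank of $A$ by $0$ or $1$. So Lemma 2.2 applies to all three. The types below come from Bouchet's isotropic systems [2].

*Proof of Theorem 2.* For $Z\subseteq V$, the vectors $s\in\mathbb F_2^V$ such that both $s$ and $Ms$ vanish outside $Z$ form a space $\mathcal S(Z)$ of dimension $|Z|-\rho(Z)$. For $v\in V$ and $X\subseteq V\setminus\{v\}$, let
$$U(X):=\{(s_v,(Ms)_v): s\in\mathcal S(X+v)\}\subseteq\mathbb F_2^2 .$$
The map $s\mapsto(s_v,(Ms)_v)$ on $\mathcal S(X+v)$ has kernel $\mathcal S(X)$. Hence
$$\dim U(X)=1+\rho(X)-\rho(X+v).\tag{6}$$

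If $(A,A')$ is a level separation at $v$, then $U(A)$ has exactly one non-zero element, which we take as the type. We now show that the type is symmetric in $A$ and $A'$, and that it determines which reduction lowers the order. As the separation is level, there are two cases.

*Case 1: $x$ is not in the column space of $P$, and $y$ is not in its row space.* Then some vector $s$ supported on $A$ satisfies $s^{\mathsf T}P=0$ and $s^{\mathsf T}x=1$. So the type is $(0,1)$, and the same argument applies to $A'$. Here $\rho(A)=\operatorname{rk}P+1$ and $\operatorname{rk}P_\delta=\operatorname{rk}P+2$. Thus only the reduction $G-v$ lowers the order.

*Case 2: $x=Pq$ and $y=p^{\mathsf T}P$ for some vectors $p$ on $A$ and $q$ on $A'$.* Put $\theta:=p^{\mathsf T}Pq$. The vectors $\mathbf 1_v+p$ and $\mathbf 1_v+q$ show that $(1,\theta)$ lies in both $U(A)$ and $U(A')$. Here $\rho(A)=\operatorname{rk}P$, and $\operatorname{rk}P_\delta$ equals $\operatorname{rk}P$ if $\delta=\theta$ and $\operatorname{rk}P+1$ otherwise. Thus, if $v$ is not isolated, only the reduction corresponding to $P_\theta$ lowers the order.

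If $(A,A')$ and $(B,B')$ have different types, then $U(A\cap B)\subseteq U(A)\cap U(B)=\{0\}$. So (T) follows from (6).

Finally, let $v$ lie outside the given sets, and suppose that two of its reductions each change the connectivity of one of the pairs. Then $v$ is not isolated. By Lemma 2.2 and the two cases above, $v$ is marked with two different types. Corollary 4.4 completes the proof. ∎

### 5.3. Application III: linkages

Let $(S_i,T_i)$ for $i\in[h]$ be routable pairs in a graph $G$, with $|S_i|=|T_i|=k_i\ge1$. We call the vertices of these sets *terminals*. We write $t$ for their number, and we put $N:=\sum_{i<j}N(k_i,k_j)$.

When we contract an edge in this subsection, we keep loops and parallel edges, and we replace terminals by their images. The $i$th pair remains routable if there are still $k_i$ disjoint paths between the images of $S_i$ and $T_i$.

**Lemma 5.3.** *At most $N$ edges $e$ of $G$ have the property that some pair is not routable in $G-e$ and some pair is not routable in $G/e$.*

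*Proof.* For every $i$, introduce a set $Q_i$ of $k_i$ new elements, one incident with each vertex of $S_i$. Introduce a set $R_i$ for $T_i$ in the same way. Let $E$ consist of the edges of $G$ and all these new elements. For $X\subseteq E$, let $\partial X$ be the set of vertices incident both with an element of $X$ and with an element of $E\setminus X$. Then $\lambda(X):=|\partial X|$ is a connectivity function.

If $X$ separates $(Q_i,R_i)$, then $\partial X$ meets every $S_i$–$T_i$ path. Conversely, suppose that a vertex set $Z$ meets all these paths. Let $X$ consist of $Q_i$ and all elements incident with a component of $G-Z$ that meets $S_i$. Then $X$ separates $(Q_i,R_i)$, and $\partial X\subseteq Z$. By Menger's theorem, $\kappa(Q_i,R_i)$ is therefore the maximum number of disjoint $S_i$–$T_i$ paths. The same argument applies in $G-e$ and in $G/e$.

Let $(A,A')$ be a separation at an edge $e=uv$ with $u\ne v$. Let $w$ be the number of vertices other than $u,v$ that are incident with both $A$ and $A'$. Let $p$, $p'$ and $q$ be the numbers of ends of $e$ that are incident with $A$, with $A'$, and with both, respectively. Then
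$$\lambda(A)=w+p,\qquad \lambda(A')=w+p',\qquad p+p'\le2+q .$$

Suppose that each of $u,v$ is incident with an element other than $e$. A level separation at $e$ then has $p=p'\in\{1,2\}$, and we take this value as its type. In type $1$, one end of $e$ is not incident with $A$ and the other is not incident with $A'$. In type $2$, both ends are incident with both sides. At every other element of $E$, we give all level separations the same type.

To check (T), let $(A,A')$ have type $1$, with $v$ not incident with $A$, and let $(B,B')$ have type $2$. Put $X:=A\cap B$. The sets $\partial X$ and $\partial(X+e)$ can differ only in $u$ and $v$. Both $u$ and $v$ are incident with $B'$, so both lie in $\partial(X+e)$. But $v\notin\partial X$. Hence $\lambda(X+e)>\lambda(X)$.

Now let $e$ be an edge as in the statement. It is not a loop, since deleting it destroys a linkage.

If the $i$th pair is not routable in $G-e$, then some separation $(A,A')$ at $e$ with $Q_i\subseteq A$ and $R_i\subseteq A'$ satisfies $w+q<k_i$. Since $w+p$ and $w+p'$ are at least $k_i$, we get $p,p'\ge q+1$. This forces $q=0$, $p=p'=1$ and $w=k_i-1$. So $(Q_i,R_i)$ marks $e$ with type $1$.

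If the $j$th pair is not routable in $G/e$, then some separation $(A,A')$ at $e$ with $Q_j\subseteq A$ and $R_j\subseteq A'$ has order less than $k_j$ in $G/e$. In particular $w<k_j$, so $p,p'\ge1$. The contracted vertex is thus incident with both sides, which gives $w\le k_j-2$. Hence $p=p'=2$ and $w=k_j-2$. So $(Q_j,R_j)$ marks $e$ with type $2$.

The lemma now follows from Corollary 4.4. ∎

To pass from minors to topological minors, we undo the contractions.

**Proposition 5.4.** *The graph $G$ has a subgraph $H$ which contains all terminals, in which all the pairs are routable, and in which at most $2N+2t$ non-terminal vertices have degree at least $3$.*

*Proof.* Let $H$ be a minimal subgraph that contains all terminals and in which all the pairs are routable. Contract non-loop edges of $H$, one at a time, for as long as this can be done keeping all pairs routable. Call the result $H^*$.

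Linkages in a contraction lift to the original graph. So if all pairs were routable in $H^*-e$ for some edge $e$, they would be routable in $H-e$, contrary to minimality. In particular, $H^*$ has no loops, and every edge of $H^*$ is counted by Lemma 5.3 applied to $H^*$. Thus $H^*$ has at most $N$ edges.

The contracted edges form a forest in $H$. Hence $|E(H)|\le|V(H)|+N$, that is,
$$\sum_{v\in V(H)}(\deg_H(v)-2)\le2N .$$
By minimality, every non-terminal has degree at least $2$. Every terminal contributes at least $-2$ to the sum. The bound follows. ∎

*Proof of Theorem 3.* Take $H$ from Proposition 5.4 and clean it outside the terminals. At most $2N+3t$ vertices remain. Since $N\le h^2k^2$ and $t\le2hk$, this is the required topological minor. ∎

For the lower bound mentioned in §1.2, take the $k\times k$ grid with its two pairs of opposite sides. Deleting or contracting any edge, or deleting any vertex, makes one of the pairs non-routable. Disjoint copies of this grid give the bound $\lfloor h/2\rfloor k^2$. We do not know the correct dependence on $h$.

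**Problem 5.5.** *Does Theorem 3 hold with $O(hk^2)$ vertices?*

### 5.4. Application IV: treewidth sparsifiers

We need three known results. The first reduces Theorem 4 to subcubic graphs.

**Theorem 5.6** (Chekuri and Chuzhoy [3]). *There is a constant $c_1$ such that, for all large $k$, every graph of treewidth $k$ has a topological minor of maximum degree at most $3$ and treewidth at least $k/\log^{c_1}k$.*

A *path-of-sets system* of *length* $r$ and *width* $w$ in a graph $G$ consists of disjoint vertex sets $V_1,\dots,V_r$, disjoint sets $I_i,O_i\subseteq V_i$ of size $w$ for each $i\in[r]$, and sets $\mathcal P_1,\dots,\mathcal P_{r-1}$ of paths, such that

- **(P1)** the pair $(I_i,O_i)$ is routable in $G[V_i]$;
- **(P2)** any two disjoint subsets of $I_i$ of equal size form a routable pair in $G[V_i]$;
- **(P3)** $\mathcal P_i$ consists of $w$ paths from $O_i$ to $I_{i+1}$, and the paths in $\bigcup_i\mathcal P_i$ are pairwise disjoint and have no inner vertices in $\bigcup_iV_i$.

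These are the properties we need of the *strong* path-of-sets systems of [3, 4].

**Theorem 5.7** (Chekuri and Chuzhoy [4]). *There is a constant $c_2$ such that, for all integers $r,w\ge3$, every graph whose treewidth $k\ge2$ satisfies $k\ge c_2\,w\,r^{c_2}\log^{c_2}k$ has a path-of-sets system of length $r$ and width $w$.*

The *cut-matching game* is played on $[w]$, for even $w$. In each round, the cut player names a set $J\subseteq[w]$ of size $w/2$, and the matching player answers with a perfect matching between $J$ and $[w]\setminus J$. Let $\Gamma$ be the multigraph formed by all the matchings played.

**Theorem 5.8** (Khandekar, Rao and Vazirani [8]). *There are constants $c_3,\alpha>0$ and a randomised strategy for the cut player with the following property. For every large even $w$, every $r\ge c_3\log^2w$ and every strategy of the matching player, with positive probability after $r$ rounds every set $K\subseteq[w]$ with $|K|\le w/2$ is left by at least $\alpha|K|$ edges of $\Gamma$.*

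*Proof of Theorem 4.* Let $k$ be large. By deleting vertices, we may assume that the given graph has treewidth exactly $k$. Let $G$ be a subcubic topological minor of it as in Theorem 5.6.

Put $r:=\lceil c_3\log^2k\rceil$, and let $w$ be the largest even integer not exceeding $k/\log^Ck$. We choose the constant $C$ so large that, for all large $k$, we have $3rw^2\le k^2$ and Theorem 5.7 gives a path-of-sets system of length $r$ and width $w$ in $G$.

We play $r$ rounds of the cut-matching game, with the cut player following Theorem 5.8. Along the way we build disjoint paths $L_1,\dots,L_w$. Initially these are the vertices of $I_1$, and at the start of round $i$ they end in $I_i$.

When the cut player names $J$ in round $i$, let $Y\subseteq I_i$ be the set of current ends of the paths $L_j$ with $j\in J$. By (P1) and (P2), both $(I_i,O_i)$ and $(Y,I_i\setminus Y)$ are routable in $G[V_i]$. Let $H_i\subseteq G[V_i]$ be given by Proposition 5.4 for these two pairs.

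Choose $w/2$ disjoint paths from $Y$ to $I_i\setminus Y$ in $H_i$, and call them *cross paths*. Their ends define a perfect matching between $J$ and $[w]\setminus J$, which is the matching player's answer. Then extend the paths $L_j$ by $w$ disjoint $I_i$–$O_i$ paths in $H_i$ and, if $i<r$, by the paths in $\mathcal P_i$.

Fix an outcome in which $\Gamma$ is as in Theorem 5.8. Let $H$ be the union of all the graphs $H_i$ and all the paths in the sets $\mathcal P_i$. Each $H_i$ has $2w$ terminals, so at most
$$2N(w,w/2)+4w+2w=2w^2+3w\le3w^2$$
vertices of $V_i$ have degree at least $3$ in $H$. The inner vertices of the paths in the $\mathcal P_i$ have degree $2$. Thus $H$ has at most $3rw^2\le k^2$ vertices of degree at least $3$.

It remains to bound the treewidth of $H$ from below. Let $z:=\operatorname{tw}(H)+1$. By a standard property of tree-decompositions [12], there is a set $Z$ of at most $z$ vertices such that every component of $H-Z$ contains at most $w/2$ vertices of $I_1$.

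Delete from $\Gamma$ every edge whose cross path meets $Z$, and every edge at a vertex $j$ for which $L_j$ meets $Z$. The cross paths of all rounds are pairwise disjoint, the paths $L_j$ are pairwise disjoint, and $\Gamma$ is $r$-regular. So we have deleted at most $(r+1)z$ edges.

Let $K$ be the vertex set of a component of the remaining multigraph. If $|K|\ge2$, then all the paths $L_j$ with $j\in K$ lie in one component of $H-Z$, and each of them starts in its own vertex of $I_1$. So $|K|\le w/2$ in every case, and at least $\alpha|K|$ deleted edges leave $K$. Summing over all components gives $\alpha w\le2(r+1)z$. Hence, for large $k$,
$$\operatorname{tw}(H)\ \ge\ \frac{\alpha w}{2(r+1)}-1\ \ge\ \frac{k}{\log^{C+3}k}\ \ge\ 3 .$$

Cleaning $H$ outside the empty set yields a graph of the same treewidth with at most $k^2$ vertices. It is a topological minor of $G$. It therefore has maximum degree at most $3$ and is a topological minor of the original graph. ∎

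## References

[1] S. Albrechtsen, H. von Bergen, R. W. Jacobs, P. Knappe and P. Wollan, *On vertex sets inducing tangles*, arXiv:2411.13656 (2024).

[2] A. Bouchet, *Isotropic systems*, European J. Combin. 8 (1987), 231–244.

[3] C. Chekuri and J. Chuzhoy, *Degree-3 treewidth sparsifiers*, Proceedings of SODA 2015; arXiv:1410.1016.

[4] C. Chekuri and J. Chuzhoy, *Polynomial bounds for the grid-minor theorem*, J. ACM 63 (2016), Article 40.

[5] R. Chen and G. Whittle, *Intertwining connectivity in matroids*, SIAM J. Discrete Math. 28 (2014), 1402–1404.

[6] R. Diestel, *Graph Theory*, 5th edition, Springer, 2017.

[7] T. Huynh and S. H. M. van Zwam, *Intertwining connectivities in representable matroids*, SIAM J. Discrete Math. 28 (2014), 188–196.

[8] R. Khandekar, S. Rao and U. Vazirani, *Graph partitioning using single commodity flows*, J. ACM 56 (2009), Article 19.

[9] D. Lee and S. Oum, *Intertwining connectivities for vertex-minors of graphs*, SIAM J. Discrete Math. 37 (2023).

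[10] S. Oum, *Rank-width and vertex-minors*, J. Combin. Theory Ser. B 95 (2005), 79–100.

[11] J. Oxley, *Matroid Theory*, 2nd edition, Oxford University Press, 2011.

[12] N. Robertson and P. D. Seymour, *Graph minors. II. Algorithmic aspects of tree-width*, J. Algorithms 7 (1986), 309–322.

[13] A. Seidenberg, *A simple proof of a theorem of Erdős and Szekeres*, J. London Math. Soc. 34 (1959), 352.

[14] W. T. Tutte, *Menger's theorem for matroids*, J. Res. Nat. Bur. Standards Sect. B 69B (1965), 49–53.

[15] E. L. Xu and G. Han, *The minimum number of hubs in networks*, preprint (2013).
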